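# TWO-PLAYER NONZERO-SUM STOPPING GAMES WITH UNBOUNDED PAYOFFS

Claude

*Autonomous unpublished manuscript*

We prove that a two-player nonzero-sum stopping game in discrete time has an $\varepsilon$-equilibrium in randomized strategies for every $\varepsilon>0$, provided that the payoffs a player receives when he stops, alone or with his opponent, have finite optimal stopping values. Losses are unrestricted, and so is the payoff of a player whose opponent stops alone. None of the four conditions can be dropped, and the statement is false for three players. The proof uses an intermediate value argument in place of Ramsey's theorem.

*AMS subject classifications.* Primary 60G40; secondary 91A15, 91A05.
*Key words and phrases.* Stopping games, Dynkin games, $\varepsilon$-equilibrium, randomized stopping times, unbounded payoffs.

**1. Introduction.** In the game introduced by Dynkin (1969), two players watch a stochastic process and each decides when to stop it. The payoffs depend on the first stage at which someone stops and on who does so. Dynkin showed that the zero-sum game has a value when the players can never stop together. Neveu (1975) allowed simultaneous stopping under an order condition on the payoffs, and Rosenberg, Solan and Vieille (2001) removed that condition by letting the players randomize.

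For nonzero-sum games, Shmaya, Solan and Vieille (2003) treated bounded deterministic payoffs. Shmaya and Solan (2004) then proved that every two-player game has an $\varepsilon$-equilibrium if its payoff process $R$ satisfies

$$\mathbf E\Big[\sup_{n\ge0}\|R_n\|_\infty\Big]<\infty. \tag{1}$$

Later work has concentrated on the number of players. Heller (2012) studied correlated equilibria, and Simon, Solan and Tomkowicz (2026) studied conditionally atomless filtrations. Otte and Moustakas proved that all quitting games have $\varepsilon$-equilibria [see the account in Cardozo (2026b)]. Yin (2026) proved existence in multiplayer stochastic games with countably many states and bounded Borel payoffs.

To our knowledge, no existence theorem for general nonzero-sum stopping games goes beyond (1). Yet (1) is restrictive. It fails when a player pays a fixed cost per stage, and when a payoff is a nonzero nonnegative martingale that tends to zero. The one-player problem has no such limitation. It has an $\varepsilon$-optimal solution as soon as

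$$\sup_\tau\mathbf E[V_\tau^+]<\infty, \tag{2}$$

where $V$ is the reward process and $\tau$ ranges over bounded stopping times.

In this paper we show that the one-player condition suffices for two players. Moreover, it is needed for only four of the six payoff processes, namely those paid to a player who stops. We show by examples that each of these four conditions is indispensable. We also give a three-player game without approximate equilibria in which every player who stops receives $1$. Our theorem is therefore not the two-player case of a multiplayer result.

The proof does not rely on the theorem of Shmaya and Solan, and so gives a new proof of it. Two of its ideas are borrowed. The change of measure in Section 4 is in the spirit of Föllmer (1972). The idea of attaching to a payoff vector the least error with which it can be implemented, and of reducing this error by adding initial stages, appears for bounded absorbing and quitting games in Cardozo (2026a, 2026b), who builds on Otte's work. The same papers use stages in which a nearly indifferent player stops alone, a device found earlier in Solan and Vieille (2001).

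Section 2 states the results and Section 3 outlines the proof. Section 4 contains two reductions. Sections 5 and 6 introduce and study promises, our main tool, and Section 7 completes the proof. The examples are in Sections 8 and 9.

**2. The model and the main result.** Let $(\Omega,\mathcal A,\mathbf P)$ be a probability space with a filtration $(\mathcal F_n)_{n\ge0}$. The letter $i$ denotes a player and $j$ his opponent. A *two-player stopping game* is given by six adapted real-valued processes $X^i,Y^i,Z^i$, $i=1,2$. If the first stop occurs at stage $n$, player $i$ receives

- $X^i_n$ if he stops alone;
- $Y^i_n$ if his opponent stops alone;
- $Z^i_n$ if both stop.

If nobody ever stops, both receive $0$. We write $R_n$ for the vector of the six payoffs at stage $n$.

A *strategy* of player $i$ is an adapted $[0,1]$-valued process $x^i$, which gives his probability of stopping at each stage that is reached. The players randomize independently. The expected payoff $\gamma^i(x)$ under a profile $x=(x^1,x^2)$ is *defined* if the positive part or the negative part of player $i$'s payoff is integrable. A profile is *finite* if nobody stops after some fixed stage.

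DEFINITION 2.1. A profile $x$ is an *$\varepsilon$-equilibrium* if, for each player $i$, $\gamma^i(x)$ is finite and $\gamma^i(y^i,x^j)\le\gamma^i(x)+\varepsilon$ for every strategy $y^i$ for which the left-hand side is defined.

An adapted process $V$ has a *finite value* if it satisfies (2). Our main result is the following.

THEOREM 2.2. *Suppose that $X^1,X^2,Z^1$ and $Z^2$ have finite values. Then for every $\varepsilon>0$ the game has an $\varepsilon$-equilibrium. It can be chosen finite, and such that the expected payoff of every unilateral deviation is defined.*

COMMENT. The hypothesis is weaker than (1) in three ways. The supremum is outside the expectation, negative parts play no role, and nothing is assumed about $Y^1$ and $Y^2$. In particular, the theorem covers every game in which all payoffs are bounded above. Even in that case truncation gives no proof, because an event of small probability may carry an arbitrarily large loss.

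THEOREM 2.3. (a) *Theorem 2.2 becomes false if any one of its four conditions is dropped.*

(b) *There is a three-player stopping game, with deterministic payoffs, in which every player who stops receives $1$ and which has no $\varepsilon$-equilibrium for $\varepsilon<1/38$.*

**3. Sketch of the proof.** After a change of measure we may assume that $X^i,Z^i\le1$. A *promise* consists of a vector that bounds the players' best replies to some finite profile, and a number, the error, that bounds the distance from this vector to the actual payoffs. The least error available at stage $n$ is a submartingale. If the theorem fails, its limit is positive with positive probability.

At a stage where the least error is large, no profile in which someone stops surely can be close to an equilibrium. This forces a simple structure. There is at most one player, the *leader*, whom the opponent would like to join, and only the leader can be tempted to stop alone. Let $L^i$ be the upper limit of $X^i$ over the stages led by $i$.

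A player whose promised payoff is close to $L^i$ can stop alone at little cost. This brings his opponent's promised payoff down to $L^j$ without increasing the error appreciably. We can thus reach a fixed vector $b$ just above $(L^1,L^2)$.

Starting from $b$, we give the leaders a subsidy $t$. For $t=0$ nothing happens. For a small positive $t$, both promised payoffs rise above $b$. At an intermediate subsidy the smaller of the two rises has a prescribed size. Such a rise requires a definite probability of termination, which reduces the error by a definite amount. We then return to $b$ and obtain a contradiction.

With unbounded payoffs, a very unlikely stop can change the opponent's payoff substantially, so that a rise need not involve termination. Lemmas 6.2 and 6.3 deal with this. The first shows that a cheap large gift to the opponent would produce an equilibrium. The second shows the same for very low promised payoffs.

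**4. Two reductions.**

LEMMA 4.1. *It suffices to prove Theorem 2.2 for games in which $X^i_n,Z^i_n\le1$ for all $i$ and $n$, and each $R_n$ is bounded.*

PROOF. The process $V=1+\sum_i\big((X^i)^++(Z^i)^+\big)$ has a finite value, so its Snell envelope is an integrable supermartingale. The martingale part $M$ of the Doob decomposition of the envelope satisfies $M_n\ge V_n\ge1$. Put $c=\mathbf E[M_0]$ and $\mathbf Q(B)=\mathbf E[M_n\mathbf 1_B]/c$ for $B\in\mathcal F_n$. This defines a finitely additive probability on the algebra $\bigcup_n\mathcal F_n$, which on each $\mathcal F_n$ is countably additive and equivalent to $\mathbf P$.

Identify this algebra with the clopen subsets of its Stone space. By compactness, $\mathbf Q$ extends to a countably additive probability there. Let $\mathcal F_n'$ be generated by the clopen sets that come from $\mathcal F_n$. Since $\mathbf Q$ is countably additive on $\mathcal F_n$, the measure algebras of $(\mathcal F_n,\mathbf Q)$ and $(\mathcal F'_n,\mathbf Q)$ are isomorphic, compatibly in $n$. Hence adapted processes on the two spaces correspond, up to null sets.

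Consider the game on the new space with payoffs $R_n/M_n$. The expected positive part of a player's payoff is a sum over $n$ of expectations of nonnegative $\mathcal F_n$-measurable variables. Term by term, it equals $1/c$ times the corresponding quantity in the original game. The same holds for the negative part. We may therefore assume that $X^i,Z^i\le1$.

Now choose constants $k_n$ with $\sum_n\mathbf P(\|R_n\|_\infty>k_n)<\varepsilon$, and let $T$ be the first $n$ with $\|R_n\|_\infty>k_n$. Take a finite $\varepsilon$-equilibrium of the game with payoffs $R_n\mathbf 1_{\{n<T\}}$, and change it so that nobody stops from $T$ on. Its payoffs are the same in both games. In the original game a deviator's payoff is bounded above, and from $T$ on he receives at most $1$. So the profile is a $2\varepsilon$-equilibrium with the required properties. $\square$

In Sections 5–7 the game is as in Lemma 4.1, and $m_n$ is a constant bound on $\|R_n\|_\infty$. Against a finite profile every deviator's payoff is then bounded above, so its expectation is defined. Inequalities between vectors are coordinatewise, and $v\le2$ means that both coordinates of $v$ are at most $2$.

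**5. Promises.**

5.1. *Definition and backward extension.* Let $\gamma^i_n$ denote the expected payoff, given $\mathcal F_n$, in the game that starts at stage $n$.

DEFINITION 5.1. A *promise* at stage $n$ is a bounded $\mathcal F_n$-measurable pair $(v,d)$, with values in $\mathbf R^2\times\mathbf R$, for which there is a finite profile $x$ such that

$$\gamma^i_n(y^i,x^j)\le v^i\quad\text{for all } i,\ y^i,\qquad\qquad \sum_i\big(v^i-\gamma^i_n(x)\big)\le d.$$

We call $v$ the *level* and $d$ the *error*.

Errors are nonnegative. Promises can be pasted along finite $\mathcal F_n$-measurable partitions. They can also be *raised*: if $v'\ge v$ and $d'\ge d+\|v'-v\|_1$ are bounded and $\mathcal F_n$-measurable, then $(v',d')$ is a promise. The profile in which nobody stops supports the *default promise* $((2,2),4)$ at every stage.

Take a promise $(v_{n+1},d_{n+1})$ at stage $n+1$ and $\mathcal F_n$-measurable stopping probabilities $x^1,x^2$. Omitting the index $n$ from the payoffs, put

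$$w=\mathbf E[v_{n+1}\mid\mathcal F_n],\qquad h=1-(1-x^1)(1-x^2),$$
$$s^i=(1-x^j)X^i+x^jZ^i,\qquad c^i=(1-x^j)w^i+x^jY^i.$$

Thus $s^i$ and $c^i$ are the payoffs from stopping and from continuing in the one-stage game with continuation $w$. Note that $s^i\le1$. Define

$$v_n^i=\max\{s^i,c^i\},\qquad e=\sum_i\big(v_n^i-x^is^i-(1-x^i)c^i\big),\qquad d_n=e+(1-h)\mathbf E[d_{n+1}\mid\mathcal F_n]. \tag{3}$$

Then $(v_n,d_n)$ is a promise at stage $n$. Indeed, let the players use $(x^1,x^2)$ and then the profile that supports $(v_{n+1},d_{n+1})$. A deviator gets at most $v_n^i$, and $v^i_n-\gamma^i_n$ is the $i$th term of $e$ plus $(1-h)\mathbf E[v^i_{n+1}-\gamma^i_{n+1}\mid\mathcal F_n]$. We call $e$ the *loss* at stage $n$.

Let $\rho_n\in[0,4]$ be the essential infimum of the errors of all promises at stage $n$.

LEMMA 5.2. *Every promise at stage $n+1$ satisfies $\mathbf E[d_{n+1}\mid\mathcal F_n]\ge\rho_n$. The process $(\rho_n)$ is a submartingale. If its limit $\rho_\infty$ vanishes a.s., the conclusion of Theorem 2.2 holds.*

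PROOF. Use in (3) a measurable equilibrium of the one-stage game, for instance the first pure equilibrium if there is one and the mixed one otherwise. Then $e=0$, which gives the first claim. By pasting, each $\rho_n$ is the limit of a decreasing sequence of errors, and the second claim follows. If $\rho_\infty=0$, then $\rho_0=0$, so some promise at stage $0$ has $\mathbf E[d]<\varepsilon$. Its profile is an $\varepsilon$-equilibrium. $\square$

5.2. *Regular stages.* Until the end of Section 7 we assume, toward a contradiction, that for some $r\in(0,1)$ the event

$$A=\{\rho_\infty>r\}$$

has positive probability. Put $a=r/8$. Stage $n$ is *regular* if $\rho_n>r$. On $A$, all but finitely many stages are regular. Player $i$ *leads* at a regular stage if $Z^j>Y^j$ there.

LEMMA 5.3. *At a regular stage the following hold, for every promise at the next stage.*

(a) *At most one player leads. If $i$ leads, then $\beta:=Y^i-Z^i>r$ and $Y^j<1$.*

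(b) *If $i$ does not lead, then $w^i>X^i+r$.*

(c) *For all stopping probabilities, $d_n\le\mathbf E[d_{n+1}\mid\mathcal F_n]+e-rh$.*

(d) *Suppose that $i$ leads, and put*

$$\bar x=\frac{w^j-X^j}{w^j-X^j+Z^j-Y^j}.$$

*Then $c^j\ge s^j$ for $x^i\le\bar x$, with equality at $x^i=\bar x$. Moreover, $\bar x\,(2-Y^j)\ge r$.*

PROOF. If someone stops surely, then $e=d_n>r$. For $x^1=x^2=1$ this reads $(Y^1-Z^1)^++(Y^2-Z^2)^+>r$, which gives (a). For $x^i=1$, $x^j=0$ it reads $(w^i-X^i)^++(Z^j-Y^j)^+>r$, which gives (b). Part (c) follows from (3) and Lemma 5.2. For (d), we have $c^j-s^j=(1-x^i)(w^j-X^j)-x^i(Z^j-Y^j)$. Also $w^j-X^j>r$ by (a) and (b), and $Z^j\le1$, so $\bar x\ge r/(r+1-Y^j)\ge r/(2-Y^j)$. $\square$

Let $L^i\in[-\infty,1]$ be the upper limit of $X^i_n$ along the stages led by $i$. We set $L^i=-\infty$ if there are finitely many such stages.

5.3. *Recurrence and blocks.* From now on $B$ denotes a subset of $A$ that belongs to $\bigvee_n\mathcal F_n$ and has positive probability.

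For a Borel set $\mathcal V\subseteq\mathbf R^3$, let $H_n(\mathcal V)$ be the essential union of the events $\{(v,d)\in\mathcal V\}$ over all promises at stage $n$. We say that $\mathcal V$ *recurs on* $B$ if, a.s. on $B$, the event $H_n(\mathcal V)$ occurs for infinitely many $n$. A constant pair $(u,d)$ recurs if $\{(u,d)\}$ does.

Put $B_n=\{\mathbf P(B\mid\mathcal F_n)>1/2\}$, and let $\mathbf P_n,\mathbf E_n$ denote probability and expectation given $B_n$. By Lévy's theorem, $\mathbf P(B\triangle B_n)\to0$. Let $G_k\in\mathcal F_k$ be events on which stage $k$ is regular, and suppose that, a.s. on $B$, $G_k$ occurs for all large $k$. Then for every $\delta>0$ and all large $n$,

$$\mathbf P_n\Big(B\cap\bigcap_{k\ge n}G_k\Big)>1-\delta. \tag{4}$$

LEMMA 5.4. *Suppose that* (4) *holds, that $\mathcal V$ recurs on $B$, and that $m>n$. Then there are a bounded stopping time $\tau\ge n$, an event $S\in\mathcal F_\tau$ with $\mathbf P_n(S)>1-\delta$, and a promise $(v_\tau,d_\tau)$ at $\tau$ such that, on $B_n$:*

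- *$G_k$ occurs for $n\le k<\tau$;*
- *on $S$ we have $\tau\ge m$ and $(v_\tau,d_\tau)\in\mathcal V$;*
- *outside $S$ the promise is the default one.*

Here a promise at $\tau$ is a pair that agrees on each event $\{\tau=k\}$ with a promise at stage $k$.

PROOF. By recurrence and pasting, we can choose $m'\ge m$ and one promise for each $k\in[m,m']$ with the following property. With $\mathbf P_n$-probability greater than $1-\delta$, all the $G_k$, $k\ge n$, occur and one of the chosen promises lies in $\mathcal V$. Let $\tau$ be the first $k\ge n$ at which $G_k$ fails, or the chosen promise lies in $\mathcal V$, or $k=m'$. Let $S$ be the event that the second alternative holds at $\tau$. $\square$

We call this construction a *block*. Statements about a block refer to $B_n$, and sums run over $n\le k<\tau$. With $q_k=\mathbf P(S^c\mid\mathcal F_k)$, Doob's maximal inequality gives

$$\mathbf P_n\big(\max_k q_k>\sqrt\delta\,\big)\le\sqrt\delta. \tag{5}$$

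Once stopping probabilities are chosen for the stages $k<\tau$, repeated use of (3) gives promises $(v_k,d_k)$ on $\{k\le\tau\}$. If $d_\tau\le4$ and $e_k\le rh_k/2$ at every stage, then Lemma 5.3(c) gives

$$d_k\le\mathbf E\Big[d_\tau-\frac r2\sum_{l\ge k}h_l\ \Big|\ \mathcal F_k\Big]\le4,\qquad \mathbf E_n\sum_kh_k\le\frac8r. \tag{6}$$

**6. Properties of recurrent promises.**

6.1. *Stopping alone.* A player whose level is close to $L^i$ can lower his opponent's level.

LEMMA 6.1. *Let $(u,d)$, with $u\le2$ and $d\le4$, recur on $B$, and let $\ell\le u^j$. Suppose that $L^i<u^i<L^i+a$ and $L^j<\ell$ on $B$. Then for every $\eta>0$, the pair with levels $u^i+\eta$ for $i$ and $\ell$ for $j$, and with error $d+2\eta$, recurs on $B$.*

PROOF. Let $G_k$ be the event that stage $k$ is regular, that $X^i_k\le u^i$ if $i$ leads, and that $X^j_k\le\ell$ if $j$ leads. Fix $\delta$ so small that $(2-u^i)\sqrt\delta\le\min\{a,\eta\}$ and $4\sqrt\delta\le\eta$. Take $n$ as in (4), and a block for $(u,d)$, with $m$ to be chosen.

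Player $j$ does not stop in the block. Call a stage *active* if $i$ leads and $w^i\le X^i+2a$. At an active stage let $x^i$ be the largest number in $[0,\bar x]$ for which $c^j\ge\ell$. At other stages let $x^i=0$. By backward induction and Lemma 5.3, both players weakly prefer to continue at every stage, and

$$u^i\le v^i_k=\mathbf E[v^i_\tau\mid\mathcal F_k]\le u^i+(2-u^i)q_k,\qquad \ell\le v_k^j\le2.$$

The loss is $x^i(w^i-X^i)\le2ah$, so (6) applies.

At every stage,

$$w^j-v_k^j=x^i(2-Y^j)-x^i(2-w^j)\ge-(2-\ell)h.$$

At an active stage with $v^j_k>\ell$ we have $x^i=\bar x$, and by Lemma 5.3(d) the lower bound improves to $r-(2-\ell)h$. Now $\mathbf E_n\sum_k(w_k^j-v_k^j)=\mathbf E_n[v^j_\tau-v^j_n]\le2-\ell$. So the expected number of active stages with $v^j_k>\ell$ is at most $(2-\ell)(1+8/r)/r$, whatever $m$ is. Choose $J$, independent of $m$, such that this number is less than $J$ with probability at least $1-\delta$.

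On $B$, infinitely many stages are led by $i$ and have $X^i>u^i-a$. Choose $m$ so that, with probability greater than $1-\delta$, at least $J$ of them lie in $[n,m)$. On $S\cap\{\max_kq_k\le\sqrt\delta\}$ all of these stages are active. Hence, with $\mathbf P_n$-probability at least $1-3\delta-\sqrt\delta$, some stage $k\ge n$ has

$$v^j_k=\ell,\qquad u^i\le v^i_k\le u^i+\eta,\qquad d_k\le d+\eta.$$

This promise can be raised to the required pair. Since $\delta$ can be arbitrarily small and $n$ arbitrarily large, the pair recurs on $B$. $\square$

6.2. *Gifts.* If $Y^i$ is much larger than $2-X^j$, then $j$ can give $i$ a large payoff at little cost. The next lemma excludes this.

LEMMA 6.2. *Suppose that one of the following holds.*

(i) *Some pair $(u,d)$ with $u\le2$ recurs on $B$, and $L^j<u^j<L^j+a$ on $B$.*

(ii) *$L^j=-\infty$ on $B$, and for every $\ell\le0$ some pair $(u,d)$ with $u\le2$ and $u^j=\ell$ recurs on $B$.*

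*Then $\sup_k Y^i_k/(2-X^j_k)<\infty$ a.s. on $B$.*

PROOF. Otherwise we may shrink $B$ so that the supremum is infinite on $B$.

*Step 1: choice of parameters.* In case (i) put $\ell=u^j$. Let $G_k$ be the event that stage $k$ is regular and that $X^j_k\le\ell$ if $j$ leads. Choose $\delta\le1/16$ with $(2-\ell)\sqrt{2\delta}\le a$, and $n$ as in (4). Choose $m$ so that, with probability greater than $1-\delta$, some stage in $[n,m)$ is led by $j$ and has $X^j>\ell-a$.

In case (ii) put $\delta=1/16$, and choose $n$ as in (4), with $G_k$ the event that stage $k$ is regular. Fix $\ell<-2m_n-2$. Choose $m>n$ so large that (4) remains true when, for $k\ge m$, the event $G_k$ also requires that $X^j_k\le\ell$ if $j$ leads.

In both cases, after raising, a pair with levels $2$ for $i$ and $\ell$ for $j$, and with some error $D\ge4$, recurs on $B$. Choose $\zeta\in(0,1)$ and then $g\ge2$ such that

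$$\zeta(D+2-\ell)<\frac r2,\qquad \frac{\zeta g}{2(2-\ell)}\ge1+\max_{k<m}m_k.$$

Call $k$ a *gift stage* if $Y^i_k\ge2+g(2-X^j_k)$. On $B$ there are infinitely many. Choose $m'$ so that $[m,m')$ contains a gift stage with probability greater than $1-\delta$. Take a block for the recurrent pair, with $m'$ in place of $m$. Remove from $S$ the paths with no gift stage in $[m,m')$, and use the default promise on them. Then $\mathbf P_n(S)>1-2\delta$.

*Step 2: the gift.* At the first gift stage in $[m,m')$, if it precedes $\tau$, player $j$ stops with probability $(g-2)/(Y^i-2)\le1/(2-X^j)$. Nobody stops otherwise.

At the stages $k\ge m$ we have $w^i\ge2$, $w^j\ge\ell$ and $w^j\ge X^j$. So both players weakly prefer to continue, and $v_k^j=\mathbf E[v^j_\tau\mid\mathcal F_k]$. At the stage of the gift, player $i$'s level is $g$ and the loss is at most $1$. All other losses are zero, so the errors are at most $D+1$.

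*Step 3: the stages before $m$.* We claim that

$$\mathbf E[v^j_\tau\mid\mathcal F_k]>X^j_k+2a\qquad\text{for } n\le k<\min\{m,\tau\}. \tag{7}$$

Let $k$ be the last stage at which (7) fails with positive probability. The later stages before $m$ cause no loss. Hence at stage $k$ the expected next error is at most $D+1$, and

$$w^j=\mathbf E[v^j_\tau\mid\mathcal F_k]=2-(2-\ell)\mathbf P(S\mid\mathcal F_k),\qquad w^i\ge g\,\mathbf P(S\mid\mathcal F_k).$$

Where (7) fails we have $w^j\le3/2$, so $\mathbf P(S\mid\mathcal F_k)\ge1/(2(2-\ell))$ and $\zeta w^i\ge1+m_k$. On that event use $x^j=1-\zeta$ and $x^i=0$ instead. Then $c^i\ge1\ge s^i$, so player $i$ contributes nothing to the loss. Player $j$ contributes at most $2a+\zeta(1-\ell)$. The resulting error is at most $2a+\zeta(D+2-\ell)<r$. This is impossible at a regular stage, and (7) follows.

*Step 4: the contradiction.* In case (i), apply (5) with $2\delta$. With positive probability there is a stage $k<\min\{m,\tau\}$ with $X^j_k>\ell-a$ and $q_k\le\sqrt{2\delta}$. At that stage $\mathbf E[v^j_\tau\mid\mathcal F_k]\le\ell+a$, contrary to (7).

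In case (ii), (7) for $k=n$ gives $\mathbf E_n[v^j_\tau\mathbf 1_{\{\tau>n\}}]\ge-m_n$. But $\mathbf P_n(S)>1/2$, so this expectation is at most $\ell/2+1<-m_n$. $\square$

6.3. *Low levels.* Put $N(v)=4-v^1-v^2$ and

$$\mathcal V_K=\{(v,d):v\le2,\ d\le4,\ N(v)\ge K\}.$$

LEMMA 6.3. *Suppose that $\sup_kY^i_k/(2-X^j_k)<\infty$ on $B$ for both players. Then for almost every $\omega\in B$ there is a $K$ such that $\omega\in H_k(\mathcal V_K)$ for only finitely many $k$.*

PROOF. Otherwise we may shrink $B$ so that every $\mathcal V_K$ recurs on $B$ and both suprema are at most a constant $C\ge0$. Let $G_k$ be the event that stage $k$ is regular and that $Y^i_k\le C(2-X^j_k)$ for both players. Fix $n$ as in (4), with $\delta=r/8$. For an arbitrary $K$, take a block for $\mathcal V_K$.

If $i$ leads and $\Delta=X^i-w^i>0$, let $x^i=\bar x$ and $x^j=\Delta/(\Delta+\beta)$. Both players are then indifferent. At the other stages nobody stops. All losses are zero, and $v_k=(c^1,c^2)\le2$. Put $\pi=\prod_k(1-h_k)$. On $\{\tau>n\}$ we have $r<d_n\le4\,\mathbf E[\pi\mid\mathcal F_n]$. Hence $\mathbf E_n[\pi]\ge r/4$ and $\mathbf E_n[\pi\mathbf 1_S]\ge r/8$.

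Consider a stage of the first kind. Since $Y^j<1$, we have $(1-h)(2-w^j)\le2-v_k^j$. Since $v_k^j=s^j$ and $Z^j\le1$,

$$(1-x^i)(2-X^j)\le2-v_k^j. \tag{8}$$

Further,

$$(1-x^j)(2-w^i)=2-v_k^i+x^j(Y^i-2)\le2-v^i_k+Ch(2-X^j).$$

Multiply this by $1-x^i$ and use (8), to get $(1-h)(2-w^i)\le2-v^i_k+Ch(2-v^j_k)$. Adding the bounds for the two players gives $(1-h)N(w)\le(1+Ch)N(v_k)$. Therefore

$$N(v_k)\ge(1-h)^{C+1}N(w).$$

This also holds at the stages where nobody stops. By iteration and Jensen's inequality,

$$\mathbf E_n[N(v_n)]\ge K\,\mathbf E_n[\pi^{C+1}\mathbf 1_S]\ge K(r/8)^{C+1}.$$

But each player can stop at once, so $v_n\ge-m_n$ and $N(v_n)\le4+2m_n$. As $K$ is arbitrary and $n$ is fixed, this is a contradiction. $\square$

6.4. *Reducing the error.*

PROPOSITION 6.4. *Let $b\le2$ be a constant vector, and let $\eta\in(0,a)$, $C\ge0$ and $K\ge\max\{1,N(b)\}$. Suppose that on $B$, for both players,*

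$$b^i-\frac a8<L^i<b^i-\eta,\qquad Y^i_k\le C(2-X^j_k)\ \text{ for all } k, \tag{9}$$

*and that $H_k(\mathcal V_K)$ occurs only finitely often. Put $C'=K(1+8C/r)$ and $\kappa=ra/(32C')$.*

*If $(b,d)$, with $d\le4$, recurs on $B$, then there is a vector $u$, with $b\le u\le2$ and $\min_i(u^i-b^i)\le5a/8$, such that $(u,d-\kappa/2)$ recurs on a subset of $B$ of positive probability.*

PROOF. Let $G_k$ be the event that stage $k$ is regular, that $H_k(\mathcal V_K)$ does not occur, that $Y^i_k\le C(2-X^j_k)$ for both players, and that $X^i_k\le b^i-\eta$ if $i$ leads. Choose $\delta$ with

$$K\sqrt\delta\le a/8,\qquad 4\sqrt\delta\le\kappa,\qquad 4\delta+\sqrt\delta\le1/2.$$

Take $n$ as in (4), and a block for $(b,d)$, with $m$ to be chosen.

*Step 1: a family of promises.* Fix a subsidy $t\in[0,a]$. At a stage without a leader nobody stops. If $i$ leads, put $\Delta=X^i+t-w^i$ and

$$x^i=\bar x\,\min\{1,(1+\Delta/\eta)^+\},\qquad x^j=\frac{\Delta^+}{\Delta^++\beta}.$$

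Player $j$ weakly prefers to continue, and he is indifferent when $x^j>0$. For the leader, $c^i-s^i$ equals $(1-x^j)t$ if $\Delta\ge0$, and $t-\Delta$ if $\Delta<0$. Hence $v_k=(c^1,c^2)$ and $e\le(t+\eta)x^i\le rh/2$, so (6) applies.

We have $v_k\le2$ by backward induction. Indeed $Y^j<1$, and the leader's level is either $w^i$ or at most $1+t$.

Denote the resulting promises by $(v_k(t),d_k(t))$. Since $\beta>r$, $w^j-X^j>r$ and $R_k$ is bounded, backward induction also shows that $t\mapsto v_k(t)$ is Lipschitz from $[0,a]$ to $L^\infty$. For $t=0$ we have $w\ge b$ and $\Delta\le-\eta$ throughout, so nobody stops and

$$v_k(0)=\mathbf E[v_\tau\mid\mathcal F_k]\le b+Kq_k. \tag{10}$$

*Step 2: a rise requires termination.* By the definition of $G_k$, all coordinates of $v_k$ and $w_k$ lie in $[2-K,2]$. We claim that, for both players and every $t$,

$$v^i_k-w^i_k\le C'h_k. \tag{11}$$

The left-hand side is $x^j(Y^i-w^i)$, so we may assume $x^j>0$. If $j$ leads, then $Y^i<1$ and (11) is clear. If $i$ leads, then $j$ is indifferent and (8) holds. Also $r<d_k\le r/2+4(1-h)$, so $1-x^i\ge r/8$. Hence $2-X^j\le8K/r$ and $Y^i\le8CK/r$, which gives (11).

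Combining (11) with (6) yields

$$d_k(t)\le\mathbf E[d_\tau\mid\mathcal F_k]-\frac r{2C'}\Big(v^1_k(t)-\mathbf E[v^1_\tau\mid\mathcal F_k]\Big). \tag{12}$$

Moreover, since $\mathbf E_n\sum_k(w^i_k-v^i_k)=\mathbf E_n[v^i_\tau-v^i_n]\le K$,

$$\mathbf E_n\sum_k(w^i_k-v^i_k)^+\le K+\frac{8C'}r. \tag{13}$$

*Step 3: the full subsidy.* Let $t=a$. Let $W$ be the number of stages that have a leader and $\Delta\ge0$. If $i$ leads at such a stage, Lemma 5.3(d) gives $w^j-v^j_k\ge r-Kh$. By (6) and (13), $\mathbf E_n[W]$ has a bound that does not depend on $m$.

Let $U$ be the number of upcrossings of $[b^1+a/2,\,b^1+7a/8]$ by $(v^1_k)_{n\le k\le\tau}$. As in Doob's upcrossing inequality, there are adapted $\phi_k\in\{0,1\}$ with

$$\sum_k\phi_k(v^1_{k+1}-v^1_k)\ge\frac{3a}8U-K.$$

The left-hand side has expectation $\mathbf E_n\sum_k\phi_k(w^1_k-v^1_k)$. By (13), $\mathbf E_n[U]$ also has a bound that does not depend on $m$. Choose $J$, independent of $m$, with $\mathbf P_n(U+W\ge J)\le\delta$.

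Call a stage *good for $i$* if $i$ leads and $X^i>b^i-a/8$. By (9), each player has infinitely many good stages on $B$. Choose $m$ so that, with probability greater than $1-\delta$, the interval $[n,m)$ contains stages

$$k_1<k_1'<\dots<k_J<k_J',$$

where each $k_l$ is good for player 2 and each $k_l'$ is good for player 1.

At a stage that is good for $i$ and has $\Delta<0$, we have $v^i_k=w^i>b^i+7a/8$. Suppose that $S$ occurs and that no $k<\tau$ satisfies

$$v_k(a)\ge b+a/2. \tag{14}$$

Then each pair $(k_l,k'_l)$ either contains a stage counted by $W$ or gives an upcrossing, so $U+W\ge J$.

Using (4) and (5), we conclude that the following event has $\mathbf P_n$-probability at least $1-4\delta-\sqrt\delta\ge1/2$: the event $B$ occurs, and some $k\in[n,\tau)$ satisfies both (14) and $q_k\le\sqrt\delta$.

*Step 4: an intermediate subsidy.* Take a finite grid in $[0,a]$, containing both endpoints, so fine that each $v_k(t)$ changes by at most $a/4$ between neighboring points. At a stage $k$ as in Step 3, the quantity $\min_i(v^i_k(t)-b^i)$ is at most $a/8$ for $t=0$, by (10), and at least $a/2$ for $t=a$. Hence it lies in $[a/4,a/2]$ for some grid point $t$. For this $t$, (10) and (12) give

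$$d_k(t)\le d+4\sqrt\delta-\frac{r}{2C'}\cdot\frac a8\le d-\kappa.$$

For each $i$, fix a finite subset of $[b^i,2]$ that contains both endpoints and has gaps at most $\min\{a/8,\kappa/4\}$. Round $v_k(t)$ up to these sets. This raises the promise to one of finitely many pairs $(u,d-\kappa/2)$ of the required form, and this finite family does not depend on $n$.

So for all large $n$, the probability that $B$ occurs and that one of these pairs is attained at some stage $k\ge n$ is at least $\mathbf P(B)/4$. Hence one of them recurs on a subset of $B$ of positive probability. $\square$

**7. Proof of Theorem 2.2.** By Lemmas 4.1 and 5.2, it remains to derive a contradiction from $\mathbf P(A)>0$.

7.1. *A first recurrent pair.* The profile in which nobody stops supports the promise

$$v^i_n=\mathbf E\Big[\sup_{k\ge n}(X^i_k)^+\ \Big|\ \mathcal F_n\Big],\qquad d_n=v^1_n+v^2_n.$$

By dominated convergence for conditional expectations, both $v^i_n$ and $\mathbf E[v^i_{n+1}\mid\mathcal F_n]$ converge a.s. to $\lambda^i=(\limsup_kX^i_k)^+$. On $A$ we have $\lambda^1+\lambda^2\ge\rho_\infty>0$. We may therefore assume that $\lambda^1>0$ on some $B$.

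Along a sequence of stages where $X^1_n\to\lambda^1$, Lemma 5.3(b) shows that player 1 eventually leads. Thus $L^1=\lambda^1$ on $B$, while $L^2\le\lambda^2$. Shrink $B$ so that a constant vector $u_0$ satisfies $\lambda^i<u_0^i<\lambda^i+a$ on $B$, for both players. Put $d_0=u_0^1+u_0^2\le2+2a$. By raising, $(u_0,d_0)$ recurs on $B$.

7.2. *The limit $L^2$ is finite on $B$.* Suppose that $L^2=-\infty$ on a subset $B'$ of $B$ of positive probability. By Lemma 6.1, the pair $((u^1_0+a,\ell),\,d_0+2a)$ recurs on $B'$ for every $\ell\le0$. Hence every $\mathcal V_K$ recurs on $B'$. Apply Lemma 6.2(ii) with $j=2$, and Lemma 6.2(i) with $j=1$ and the pair $(u_0,d_0)$. They give the hypothesis of Lemma 6.3 on $B'$, and that lemma yields a contradiction.

We can therefore shrink $B$ so that, for some constants $b$ and $\eta\in(0,a)$,

$$b^i-\frac a8<L^i<b^i-\eta\quad\text{on } B,\qquad i=1,2.$$

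7.3. *Returning to $b$.*

LEMMA 7.1. *Let $(u,d)$, with $b\le u\le2$ and $d<4$, recur on $B'\subseteq B$. Suppose that for some $i$ we have $u^i<L^i+a$ on $B'$. Then $(b,d')$ recurs on $B'$ for every $d'>d$.*

PROOF. Let $\xi\in(0,\eta)$ be small. Lemma 6.1 with $\ell=b^j-\xi$ gives a recurrent pair with levels $u^i+\xi$ for $i$ and $b^j-\xi$ for $j$, and with error $d+2\xi$. Since $L^j<b^j-\xi<L^j+a$, we can apply the lemma again, with the roles exchanged and $\ell=b^i$. This gives $(b,d+4\xi)$. $\square$

Raise $u_0$ to its coordinatewise maximum with $b$, which adds at most $a/4$ to the error. By Lemma 7.1, $(b,d)$ recurs on $B$ for some $d<3$. Lemma 6.2(i) now applies to both players, and then Lemma 6.3 applies. Shrinking $B$ once more, we obtain constants $C$ and $K$ for which the hypotheses of Proposition 6.4 hold on $B$. They then hold on every subset of $B$, with the same $\kappa$.

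7.4. *Conclusion.* Let $d_*\in[0,3)$ be the infimum of the numbers $d$ such that $(b,d)$ recurs on some subset of $B$ of positive probability. Choose such a number $d<\min\{3,d_*+\kappa/4\}$.

By Proposition 6.4, a pair $(u,d-\kappa/2)$ recurs on a subset of $B$ of positive probability, where $b\le u\le2$ and, for some $i$,

$$u^i\le b^i+\frac{5a}8<L^i+a.$$

By Lemma 7.1, $(b,d-\kappa/4)$ recurs on the same subset. This contradicts the definition of $d_*$, and Theorem 2.2 is proved. $\square$

**8. The conditions cannot be dropped.** By symmetry, the next two examples prove Theorem 2.3(a). In both, the filtration is trivial, so a profile amounts to two independent random times $\tau_1,\tau_2\in\{0,1,\dots,\infty\}$.

EXAMPLE 8.1. Let

$$X^1_n=Y^1_n=n,\quad Z^1_n=0,\qquad X^2_n=Z^2_n=-1,\quad Y^2_n=0.$$

Of the four conditions, only the one on $X^1$ fails.

Consider an $\varepsilon$-equilibrium. By Fatou's lemma, the lower limit of player 1's payoff from stopping at $n$ is at least $\mathbf E[\tau_2]$. Hence

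$$\mathbf E[\tau_2]\le\gamma^1+\varepsilon<\infty,\qquad \gamma^1\le\mathbf E[\min\{\tau_1,\tau_2\}].$$

So $\tau_2$ is finite and $\mathbf P(\tau_1<\tau_2)\le\varepsilon$. Player 2 gets $0$ by never stopping, so $\mathbf P(\tau_2\le\tau_1)\le\varepsilon$. Therefore $\varepsilon\ge1/2$.

EXAMPLE 8.2. Let $M_n=2^{n+3}$ and

$$X^1_n=1,\quad Y^1_n=M_n+1,\quad Z^1_n=0,\qquad X^2_n=-1,\quad Y^2_n=0,\quad Z^2_n=M_n.$$

Of the four conditions, only the one on $Z^2$ fails.

Consider an $\varepsilon$-equilibrium with $\varepsilon<1/6$. Put $p_k=\mathbf P(\tau_1=k)$ and $q_k=\mathbf P(\tau_2=k)$, for $k\le\infty$. Sums below run over finite $k$. By stopping late, player 1 can approach $\sum_kq_k(M_k+1)+q_\infty$. His actual payoff is

$$\sum_kq_k\big((M_k+1)\mathbf P(\tau_1>k)+\mathbf P(\tau_1<k)\big)+q_\infty(1-p_\infty).$$

Subtracting, we get

$$\sum_kp_kq_kM_k+p_\infty q_\infty\le\varepsilon.$$

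It follows that $\gamma^2\le\varepsilon-\mathbf P(\tau_2<\tau_1)$. Player 2 gets $0$ by never stopping, so $\mathbf P(\tau_2<\tau_1)\le2\varepsilon$. He gets at least $p_kM_k-1$ by stopping at $k$, so $p_kM_k\le1+2\varepsilon\le2$. Hence $p_\infty\ge1/2$, and then $q_\infty\le2\varepsilon$. But now

$$\mathbf P(\tau_2<\tau_1)\ge p_\infty(1-q_\infty)\ge\frac12-\varepsilon>2\varepsilon,$$

a contradiction.

**9. More than two players.** The model and Definition 2.1 extend in the obvious way to more players. The next example proves Theorem 2.3(b). Its cyclic form recalls the game of Flesch, Thuijsman and Vrieze (1997). Large transfers force the three players to stop at almost equal rates, and then at least one of them would rather wait.

EXAMPLE 9.1. The players are numbered modulo 3, the filtration is trivial, and $M_n=144\cdot2^{n+1}$. At stage $n$ the payoffs are as follows.

- Every player who stops receives $1$.
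- If $k$ stops alone, then $k-1$ receives $2+M_n$ and $k+1$ receives $2-M_n$.
- If exactly two players stop, the third receives $2$.

When the game stops, the sum of the payoffs is $3$, $4$ or $5$.

PROOF OF THEOREM 2.3(b). Let $x$ be an $\varepsilon$-equilibrium of this game, with $\varepsilon<1/38$. Let $\pi_n$ be the probability of reaching stage $n$, let $\pi_\infty=\lim\pi_n$, and let $h_n$ be the probability that someone stops at stage $n$ if it is reached. We consider only stages with $\pi_n>0$.

Let $u^i_n$ be the supremum of what player $i$ gets, in the game that starts at $n$, by stopping at a fixed finite stage. It is finite because $u^i_0\le\gamma^i(x)+\varepsilon$. With $o^i_n=(1-x^{i+1}_n)(1-x^{i-1}_n)$ and the convention $0\cdot\infty=0$,

$$u^i_n=\max\{1,c^i_n\},\qquad c^i_n=2(1-o^i_n)+o^i_nu^i_{n+1}+M_n(x^{i+1}_n-x^{i-1}_n). \tag{15}$$

Put $\sigma_n=\sum_iu^i_n\ge3$ and $e_n=\sum_i\big(u^i_n-x^i_n-(1-x^i_n)c^i_n\big)$. Then

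$$\sigma_n=e_n+t_n+(1-h_n)\sigma_{n+1},$$

where $t_n\in[0,5h_n]$ is the expected total payoff at stage $n$. The equilibrium condition gives $\sigma_0\le\sum_k\pi_kt_k+3\varepsilon$. Hence

$$\sum_{k<n}\pi_ke_k+\pi_n\sigma_n\le3\varepsilon+5(\pi_n-\pi_\infty).$$

In particular,

$$\pi_n\sigma_n\le6,\qquad \sum_k\pi_ke_k+3\pi_\infty\le3\varepsilon. \tag{16}$$

When we sum (15) over $i$, the terms with $M_n$ cancel. Since $\sum_i(1-o^i_n)\ge h_n$ and $o^i_n\ge1-h_n$,

$$\sigma_n-3\ge\sum_i(c^i_n-1)\ge h_n+(1-h_n)(\sigma_{n+1}-3).$$

By iteration, $\sigma_n-3\ge1-\pi_\infty/\pi_n$. Put $\mu_n=\min_ix^i_n$ and $I=\{n:\pi_n\ge1/2\}$. Since $\pi_\infty\le\varepsilon$, for $n\in I$ we get

$$e_n\ge\sum_ix^i_n(c^i_n-1)^+\ge\mu_n(\sigma_n-3)\ge(1-2\varepsilon)\mu_n. \tag{17}$$

Equation (15) also gives $x^{i+1}_n-x^{i-1}_n\le\sigma_n/M_n$ for every $i$. So $\max_ix^i_n\le\mu_n+2\sigma_n/M_n$, and by (16),

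$$\pi_nh_n\le3\pi_n\mu_n+\frac{36}{M_n}.$$

Now $\sum_{n\in I}\pi_nh_n\ge1/2$ and $\sum_n36/M_n=1/4$, so $\sum_{n\in I}\pi_n\mu_n\ge1/12$. By (16) and (17), $3\varepsilon\ge(1-2\varepsilon)/12$. That is, $\varepsilon\ge1/38$, a contradiction. $\square$

The change of measure in Lemma 4.1 works for any number of players. If the absolute values of all the payoff processes have finite values, it produces a game with bounded payoffs. We do not know whether $\varepsilon$-equilibria exist for three or more players when all the payoff processes have finite values but losses are unrestricted. For two players, Theorem 2.3(a) shows that our set of conditions is minimal. We have not determined whether it is the only minimal set.
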